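\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Lr}{\mathrm{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
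\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Scattering resonances of metamaterial cavities with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35P25, 35B34, 78A45}
\keywords{Helmholtz equation; Scattering resonances; Sign-changing coefficient; Corners; Quantum graphs.}

\begin{abstract}
A smooth cavity with permittivity $a<-1$ traps surface plasmons, which generate scattering resonances super-algebraically close to the real axis.
In this paper we determine what becomes of these resonances when the cavity has corners.
We consider any convex curvilinear polygon in the plane, and any constant $a<-1$ outside the critical intervals of its corners.
We show that a corner acts on plasmons through a $2\times2$ scattering matrix, which is always a strict contraction.
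We then prove that, in every horizontal strip, the resonances are asymptotic, with multiplicities, to the zeros of the secular determinant of a quantum graph built from these matrices.
For angles outside a discrete set, they obey the same Weyl law as in the smooth case, but lie in a band at a positive distance from the real axis.
For all admissible angles the resolvent satisfies the non-trapping estimate, so that a single corner removes the scattering instabilities.
The proof combines complex scaling up to the interface with a Rellich theorem in a sector.
\end{abstract}

\maketitle

\section{Introduction}

In two dimensions, electromagnetic waves in a dielectric that contains a metallic or metamaterial inclusion solve a scalar transmission problem whose coefficient $a$ is negative in the inclusion.
When $a<-1$ the interface carries surface plasmons, which travel along it and decay exponentially on both sides~\cite{Maier}.
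A plasmon that runs around a bounded cavity interferes with itself and produces scattering resonances.
Their distance to the real axis measures how long the cavity confines light, and governs the stability of the scattering problem.

For smooth cavities these resonances are well understood.
Carvalho and Moitier~\cite{CM} constructed plasmonic quasimodes to all orders and deduced, with the theorem of Tang and Zworski~\cite{TZ}, that there are resonances super-algebraically close to the real axis.
The cut-off resolvent then grows faster than any power along a sequence of wavenumbers, a phenomenon they call \emph{scattering instabilities}.
For smooth non-trapping cavities in any dimension, Fang and Galkowski~\cite{FG} proved that all high-frequency resonances in a horizontal strip are of this kind, and obtained their Weyl law.

Cavities with corners are left open in the conclusion of~\cite{CM}.
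At fixed frequency, it is known for which contrasts the problem is Fredholm~\cite{CS,BCC,BCCC}, and the coupling between corners and plasmons has been computed numerically~\cite{HK}.
The diffraction of a surface wave by a conducting wedge is studied in the physics literature, see for instance~\cite{KGK}.
At high frequency, the closest works concern other equations: impenetrable non-trapping polygons~\cite{BW}, which carry no surface wave, and the Steklov eigenvalues of curvilinear polygons, which Levitin, Parnovski, Polterovich and Sher~\cite{LPPS} describe by a self-adjoint quantum graph.
To our knowledge, there is no result on the high-frequency resonances of a metamaterial cavity with a corner.
The arguments of~\cite{CM,FG} do not apply: a plasmon that meets a corner is no longer a quasimode, the penetrable wedge is not explicitly solvable, and the diffracted wave grazes the side up to the next corner.

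The goal of this paper is to describe these resonances for convex curvilinear polygons.
We prove that they are asymptotically those of a quantum graph whose edges are the sides of the cavity, and whose vertex conditions come from the scattering of a plasmon by an infinite wedge.
We show that a convex corner radiates a part of every incoming plasmon, so that the graph is strictly dissipative.
This gives the number and the widths of the resonances, and the optimal resolvent estimate.

Section~\ref{sec:setting} states the problem and the results, and Section~\ref{sec:example} illustrates them on a cavity with one corner.
Section~\ref{sec:scaling} sets up the complex scaling, Section~\ref{sec:side} treats the sides and Section~\ref{sec:corner} the corners.
The main results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} lists what remains open.
Two auxiliary lemmas are in the appendices.

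\section{Problem setting and main result}\label{sec:setting}

\subsection{Mathematical settings}

Let $\Omega\subset\Rb^2$ be a bounded convex open set whose boundary $\Gamma$ consists of $N\ge1$ sides, smooth up to their endpoints, that meet at $N$ vertices with interior angles $\alpha_1,\dots,\alpha_N\in(0,\pi)$.
The sides may be straight or curved.
We write $L$ for the perimeter, $\nu$ for the outward normal and $\kappa\ge0$ for the curvature.
Let $\eta>1$, and set $a=-\eta^2$ in $\Omega$ and $a=1$ outside.
The scattering problem is to find $u\in\Hr^1_{\rm loc}(\Rb^2)$ such that
\begin{equation}\label{eq:scat}
-\operatorname{div}(a^{-1}\nabla u)-k^2u=f\ \text{ in }\Rb^2\setminus\Gamma,\qquad
[a^{-1}\partial_\nu u]_\Gamma=h,\qquad u\text{ is $k$-outgoing}.
\end{equation}
The last condition means that $u=\sum_mc_mH_m^{(1)}(k|x|)\e^{\im m\arg x}$ for large $|x|$.
We assume throughout that
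\begin{equation}\label{eq:noncrit}
\alpha_j>\alpha_c:=\frac{2\pi}{1+\eta^2},\qquad j=1,\dots,N.
\end{equation}
This says that $-\eta^2$ lies outside the critical interval of each corner, which is the usual condition for~\eqref{eq:scat} to be Fredholm in $\Hr^1_{\rm loc}$~\cite{BCC,BCCC}.
For a square it reads $a<-3$.

A number $\ell$ with $\Re\ell>0$ is a \emph{resonance} if~\eqref{eq:scat} with $k=\ell$, $f=0$, $h=0$ has a nonzero solution, called a resonant mode.
Let $\Lambda^+(k)g=-\partial_\nu u^+$ and $\Lambda^-(k)g=\partial_\nu u^-$, where $u^+$ and $u^-$ are the outgoing exterior solution and the interior solution with trace $g$.
We shall see that these maps are well defined and holomorphic at all the points we consider.
There the resonances are the characteristic values of
\[
A(k)=\Lambda^+(k)-\eta^{-2}\Lambda^-(k)\colon\Hr^{1/2}(\Gamma)\to\Hr^{-1/2}(\Gamma),
\]
and we count them with their algebraic multiplicity in the sense of Gohberg and Sigal~\cite{GS}.

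\subsection{Main result}

On a straight interface, a plasmon has wavenumber $nk$, where
\[
n=\eta/\sqrt{\eta^2-1}.
\]
Consider an infinite wedge of angle $\alpha$, with $k=1$.
Each of its two faces carries an incoming plasmon $a^-\e^{-\im ns}$ and an outgoing plasmon $a^+\e^{\im ns}$, where $s$ is the distance to the vertex.
Definition~\ref{def:wedge} gives a precise meaning to a \emph{wedge solution} with amplitudes $\ab^\pm\in\Cb^2$.

\begin{theorem}\label{thm:corner}
Let $\alpha\in(\alpha_c,\pi)$.
For each $\ab^-\in\Cb^2$ there is a unique wedge solution, and
\[
\ab^+=S(\alpha)\ab^-,\qquad S(\alpha)=\begin{pmatrix}\mathsf r&\mathsf t\\ \mathsf t&\mathsf r\end{pmatrix},\qquad \norm{S(\alpha)}<1.
\]
The matrix $S$ is real analytic in $\alpha$, and $(\mathsf r,\mathsf t)\to(0,1)$ as $\alpha\to\pi$.
In particular, the set $\mathcal Z_\eta=\{\alpha:\det S(\alpha)=0\}$ is finite in every interval $[\alpha_0,\pi)$ with $\alpha_0>\alpha_c$.
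\end{theorem}

An \emph{end} $e$ is a side together with one of its two orientations.
We attach $e$ to its initial vertex, measure the arc length $s\in[0,L_e]$ from that vertex, and write $\bar e$ for the opposite end.
Put
\[
\Theta_e(k;s)=nks+\frac{\eta^2-1}{2\eta}\int_0^s\kappa,\qquad \Theta_e(k)=\Theta_e(k;L_e).
\]
On vectors $\ab=(a_e)\in\Cb^{2N}$, let $\Sb$ act as $S(\alpha_j)$ on the two ends attached to the $j$-th vertex, and let $(\Pb(k)\ab)_e=\e^{\im\Theta_e(k)}a_{\bar e}$.
The \emph{secular determinant} is the exponential polynomial
\[
D(k)=\det\big(I-\Sb\Pb(k)\big).
\]

\begin{theorem}\label{thm:res}
Let $Y>0$, and let $\delta>0$ be small enough.
There is $K>0$ such that, in the region $\{\Re k>K,\ |\Im k|\le Y\}$:
\begin{enumerate}
\item every resonance lies within $\delta$ of a zero of $D$;
\item every connected component of the $\delta$-neighborhood of the zeros of $D$ that is contained in the region contains as many resonances as zeros, with multiplicities.
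\end{enumerate}
Moreover, for each resonant mode $u$ of such a resonance $\ell$ there is $\ab\ne0$ with
\[
\Big\lVert u-\sum_ea_e\e^{\im\Theta_e(\ell;s)}\Big\rVert_{\Lr^2(\Gamma)}\le C|\ell|^{-1/2}|\ab|,\qquad
(I-\Sb\Pb(\ell))\ab=o(|\ab|)\ \text{ as }\Re\ell\to\infty,
\]
where each term of the sum is extended by zero outside its side.
\end{theorem}

Let $\varrho_-\le\varrho_+<1$ be the extreme singular values of $\Sb$, and let $L_-\le L_+$ be the extreme side lengths.

\begin{corollary}\label{cor:weyl}
Every sequence of resonances with $\Re\ell\to\infty$ and bounded imaginary parts satisfies
$\limsup\Im\ell\le\log\varrho_+/(nL_+)<0$.
If no angle belongs to $\mathcal Z_\eta$, it also satisfies $\liminf\Im\ell\ge\log\varrho_-/(nL_-)>-\infty$.
In that case, fix $Y>|\log\varrho_-|/(nL_-)$ and a large $K_0$, and let $\mathcal R_K$ be the family of resonances with $K_0<\Re\ell\le K$ and $|\Im\ell|\le Y$.
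Then, as $K\to\infty$,
\[
\#\mathcal R_K=\frac{nL}{\pi}K+O(1),\qquad
\frac1{\#\mathcal R_K}\sum_{\ell\in\mathcal R_K}\Im\ell\ \longrightarrow\ \frac1{2nL}\sum_{j=1}^N\log|\det S(\alpha_j)|.
\]
\end{corollary}

The density $nL/\pi$ is the one found in~\cite{FG} for smooth cavities.
Corners therefore preserve the number of plasmonic resonances, and move all of them away from the real axis.
The next result needs no condition on the angles beyond~\eqref{eq:noncrit}.

\begin{theorem}\label{thm:resolvent}
For every disk $\mathbb D\supset\overline\Omega$ there are $C,k_0>0$ with the following property.
If $k\ge k_0$, $f\in\Lr^2(\mathbb D)$ and $h\in\Lr^2(\Gamma)$, then~\eqref{eq:scat} has a unique solution, and
\[
\norm u_{\Lr^2(\mathbb D)}\le C\big(k^{-1}\norm f_{\Lr^2(\mathbb D)}+k^{-1/2}\norm h_{\Lr^2(\Gamma)}\big).
\]
\end{theorem}

The factor $k^{-1}$ is that of the free resolvent.
For a smooth cavity, by contrast, no polynomial bound holds~\cite{CM}.

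\section{A pedagogical example}\label{sec:example}

First let the cavity be the half-plane $\{t<0\}$ in coordinates $(s,t)$.
Set $\mu=n/\eta$ for $t>0$ and $\mu=-n\eta$ for $t<0$.
On both sides of the interface,
\begin{equation}\label{eq:mu}
\mu^2=n^2-a,\qquad a/\mu=\eta/n.
\end{equation}
These identities say that $\e^{k(\pm\im ns-\mu t)}$ satisfies the equation and the transmission conditions.
This is the plasmon.
Its energy flux is proportional to
\[
M=\int_\Rb a^{-1}\e^{-2\mu t}\,dt=\frac{\eta-\eta^{-3}}{2n}>0.
\]

Now let $\Omega$ be a drop, with one side and one vertex of angle $\alpha$.
The total curvature of the side is $\pi+\alpha$, and
$D=(1-(\mathsf t+\mathsf r)\e^{\im\Theta})(1-(\mathsf t-\mathsf r)\e^{\im\Theta})$.
If $\alpha\notin\mathcal Z_\eta$, Theorem~\ref{thm:res} gives two sequences of resonances,
\[
nL\,\ell_m^\pm=2\pi m-\frac{\eta^2-1}{2\eta}(\pi+\alpha)+\im\log(\mathsf t\pm\mathsf r)+o(1),\qquad m\to\infty.
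\]
They approach the two lines $\Im k=\log|\mathsf t\pm\mathsf r|/(nL)<0$.
As $\alpha\to\pi$ the two lines tend to the real axis, and the formula becomes the two-term expansion of the double quasi-resonances in~\cite{CM}.

\section{Complex scaling outside a convex cavity}\label{sec:scaling}

\subsection{The deformed problem}

Fix $Y\ge1$ and $\alpha_0\in(\alpha_c,\min_j\alpha_j]$, and assume $0\in\Omega$.
We write $k=R+z$ with $R$ large and $|z|\le Y$, and dilate the plane by $R$.
The cavity becomes $\Omega_R=R\Omega$, with boundary $\Gamma_R$, and the wavenumber becomes $\omega=1+z/R$.
We treat at the same time the wedges $\Omega_\infty$ of angle $\alpha\in[\alpha_0,\pi]$, for which $R^{-1}=0$ and $\omega=1$.
The constants $c,C$ do not depend on $R$, $z$ or $\alpha$.
We fix smooth cutoffs: $\zeta$ equals $1$ on $[-\frac12,\frac12]$ and is supported in $(-1,1)$, and $\chi$ equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Both take values in $[0,1]$.

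An exterior point is written uniquely as $x=\gamma+t\nu$, where $\gamma\in\Gamma_R$ is its nearest point, $|\nu|=1$ and $t>0$.
The exterior splits into a strip above each side and a normal cone at each vertex.
Let $\Sigma$ be the union of the cones.
We parametrize $(\gamma,\nu)$ by $\sigma$, the arc length on a side and the angle of $\nu$ at a vertex.
For a unit vector $\tau\perp\nu$ we then have $\gamma_\sigma=p\tau$ and $\nu_\sigma=q\tau$, where $(p,q)=(1,\kappa/R)$ on the strips and $(p,q)=(0,1)$ on $\Sigma$.
The area element is $\mathsf j\,d\sigma\,dt$ with $\mathsf j=p+qt$.

Let $\lambda=\e^{\im\theta}$, with $\theta>0$ small and depending only on $\eta$ and $\alpha_0$.
We deform the exterior into
\[
\tilde x=(1+\im\beta(t))\gamma+\lambda t\nu,\qquad
\beta(t)=\frac{6Y+2}{R}\,\chi\Big(\frac{8\log t}{\log R}\Big),
\]
with $\beta=0$ for a wedge.
Scaling along the normal up to the boundary is due to Harg\'e and Lebeau~\cite{HL} and to Sj\"ostrand and Zworski~\cite{SZ95}, for smooth strictly convex obstacles.
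The small dilation $\beta$ serves to absorb the waves that graze a straight side.
It varies only for $R^{1/8}\le t\le R^{1/4}$, and
\begin{equation}\label{eq:beta}
|\gamma|\,(t|\beta'|+t^2|\beta''|)\le C\delta_R,\qquad \delta_R=1/\log R.
\end{equation}
We have $\tilde x_\sigma=J\tau$ and $\tilde x_t=m\nu+\varsigma\tau$, where
\[
J=(1+\im\beta)p+\lambda qt,\qquad m=\lambda+\im\beta'\,\gamma\cdot\nu,\qquad \varsigma=\im\beta'\,\gamma\cdot\tau.
\]
The deformed Helmholtz form and the full form are the symmetric bilinear forms
\begin{align*}
\fa^+(U,V)&=\iint\Big[\frac mJU_\sigma V_\sigma+\frac Jm\Big(U_t-\frac\varsigma JU_\sigma\Big)\Big(V_t-\frac\varsigma JV_\sigma\Big)-\omega^2Jm\,UV\Big]d\sigma\,dt,\\
\fa(U,V)&=\fa^+(U,V)-\int_{\Omega_R}(\eta^{-2}\nabla U\cdot\nabla V+\omega^2UV)\,dx.
\end{align*}
In Cartesian coordinates, the coefficients of $\fa^+$ differ from the undeformed ones by $O(\theta+\delta_R)$.

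Let $w^2=(1+t)^{-2}+R^{-1}$, and let $X$ be the Hilbert space of the $U\in\Hr^1_{\rm loc}(\Rb^2)$ for which
\[
\norm U_X^2=\norm U^2_{\Hr^1(\Omega_R)}+\norm U^2_{\Hr^1(\Sigma)}+\int_{\Rb^2\setminus\Omega_R}\big(|U_t|^2+w^2(|\nabla U|^2+|U|^2)\big)dx
\]
is finite.
For finite $R$ this is $\Hr^1(\Rb^2)$.
Multiplying by $\zeta(t/T)$ in the exterior and letting $T\to\infty$, we see that compactly supported functions are dense in $X$.
We write $\Ac U=F\in X^*$ if $\fa(U,V)=F(V)$ for all compactly supported $V\in\Hr^1$.
The identity then extends to all $V\in\Hr^1$ supported within a bounded distance of $\Omega_R$.
We denote by $X_0$ the subspace of functions that vanish on $\overline{\Omega_R}$, and by $\norm\cdot_{1/2}$ the trace norm of $\Hr^1(\Rb^2)$ on $\Gamma_R$.

\subsection{The exterior Dirichlet problem}

\begin{lemma}\label{lem:dir}
For $F\in X_0^*$ there is a unique $V\in X_0$ with $\fa^+(V,\cdot)=F$, and $\norm V_X\le C\norm F$.
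For finite $R$ this holds whenever $\frac12<\Re\omega^2<2$ and $-3Y/R<\Im\omega^2<2$.
For a wedge it holds for every $\lambda$ with $|\lambda-1|<2\theta$ and $\Im\lambda>0$, with $C$ depending on $\lambda$.
\end{lemma}

\begin{proof}
Let first $V\in X_0\cap\Hr^1$ be a solution, and put
\[
\Dc(V)=\norm{V_t}^2_{\Lr^2(\Rb^2\setminus\Omega_R)}+\norm V^2_{\Hr^1(\Sigma)}+\iint_{\rm strips}(qt+R^{-1})|V|^2\,d\sigma\,dt.
\]
We test with $w^2\overline V$.
Since $|\nabla w|\le w$, this gives $\norm{w\nabla V}^2\le C\norm{wV}^2+C\norm F\norm V_X$.
Hardy's inequality $\int_0^\infty t^{-2}|V|^2dt\le4\int_0^\infty|V_t|^2dt$ on the strips gives $\norm{wV}^2\le C\Dc(V)$.
Hence
\begin{equation}\label{eq:hardy}
\norm V_X^2\le C\big(\Dc(V)+\norm F^2\big),
\end{equation}
and this constant stays bounded as $\lambda\to1$.

Next we test with $\overline V/m$.
By~\eqref{eq:beta} and the identity $m_\sigma=q\varsigma$, we have $|m-\lambda|+|\varsigma|\le C\delta_R/t$ and $|\nabla m|\le C\delta_R/t^2$, and these functions vanish for $t<R^{1/8}$.
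Every term that contains $\varsigma$ or $\nabla m$ is therefore bounded by $C\delta_R\int(|V_t|^2+w^2|\nabla V|^2+w^2|V|^2)\,dx$.
Thus
\[
\fa^+(V,\overline V/m)=\iint\big[J^{-1}|V_\sigma|^2+Jm^{-2}|V_t|^2-\omega^2J|V|^2\big]d\sigma\,dt+O(\delta_R\norm V_X^2).
\]
As $p,q\ge0$, we have $0\le\arg J\le\arg\lambda$, and
\[
-\Im J^{-1}\ge c\,qt/\mathsf j^2,\qquad -\Im(Jm^{-2})\ge c\,\mathsf j,\qquad
\Im(\omega^2J)\ge c\,qt+p\,(\beta/2-3Y/R).
\]
For $t\ge R^{1/4}$ the last bracket equals $1/R$.
For $t\le R^{1/4}$ it differs from $1/R$ by $O(R^{-1/2}(1+t)^{-2})$.
Taking imaginary parts, we get $\Dc(V)\le C\norm F\norm V_X+C\delta_R\norm V_X^2$, where $\delta_R=0$ for a wedge.
With~\eqref{eq:hardy}, this proves the estimate.

For a wedge and a solution $V\in X_0$, we apply these bounds to $\zeta(t/T)V$.
The commutator with the cutoff is bounded in $X_0^*$ by the $\Lr^2$ norms of $V/T$ and $V_t$ on $\{T/2<t<T\}$, which tend to zero.
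So the estimate and~\eqref{eq:hardy} hold in $X_0$.

Finally, by the estimate, the functional $\fa^+(V',\cdot)\mapsto F(V')$ is bounded on the subspace of $X_0^*$ obtained from compactly supported $V'$.
By the Hahn--Banach theorem it is represented by some $V\in X_0$, which is a solution because $\fa^+$ is symmetric.
\end{proof}

The interior form is coercive up to its sign.
Subtracting from $W\in X$ an extension of its trace supported within distance $1$ of $\Gamma_R$, we therefore obtain
\begin{equation}\label{eq:trace}
\norm W_X\le C\big(\norm{W|_{\Gamma_R}}_{1/2}+\norm{\Ac W}_{X^*}\big).
\end{equation}

From now on, $\Lambda^\pm(\omega)$ and $A(\omega)$ denote the rescaled operators on $\Gamma_R$.

\begin{lemma}\label{lem:ident}
For finite $R$ and $\omega$ as in Lemma~\ref{lem:dir}, with $\Re\omega>0$, the outgoing exterior Dirichlet problem is uniquely solvable.
Moreover $\langle\Lambda^+(\omega)g,V|_{\Gamma_R}\rangle=\fa^+(U,V)$, where $U$ is the deformed exterior solution with trace $g$.
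Consequently $\Ac$ and $A$ have the same characteristic values, with the same multiplicities.
\end{lemma}

\begin{proof}
We use the argument of Aguilar and Combes~\cite{AC}.
The formula $\langle\tilde\Lambda g,V|_{\Gamma_R}\rangle=\fa^+(U,V)$ defines an operator $\tilde\Lambda$ that is holomorphic in $\omega$.
Let $\omega^2$ be close to $1+\im$, and consider the deformations $x+\mu_1t\nu+\mu_2\beta\gamma$ with $|\mu_1|<2\theta$ and $|\mu_2|<2$.
The corresponding forms are coercive, so their Dirichlet-to-Neumann maps are holomorphic in $(\mu_1,\mu_2)$.
For real parameters, the deformation is a bi-Lipschitz change of variables that fixes $\Gamma_R$.
Hence the map does not depend on the parameters, and $\tilde\Lambda=\Lambda^+$ for these $\omega$.

Green's representation formula with Cauchy data $(g,-\tilde\Lambda g)$ defines an outgoing solution, holomorphic in $\omega$.
It has these Cauchy data for $\omega^2$ near $1+\im$, hence for all $\omega$ in the range.
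If $u$ is outgoing with zero trace, Green's identity with these solutions gives $\partial_\nu u=0$, so $u=0$.
The last statement follows because $A$ is the Schur complement in $\Ac$ of the invertible Dirichlet block.
\end{proof}

\section{Surface plasmons along a side}\label{sec:side}

\subsection{Reduction to an ordinary differential equation}

On a side of $\Gamma_R$, let $s$ be the arc length and $d(s)$ the distance along the side to its nearest endpoint.
We use the coordinates $x=\gamma(s)+t\nu(s)$ in the tube $|t|<T_0(s):=c_0\min(d(s),R^{1/8})$.
The constant $c_0$ is small, so that the tubes are disjoint and leave an open interior cone at each vertex.
Put $\tilde t=\lambda t$ for $t>0$ and $\tilde t=t$ for $t<0$.
In the tube we have $\beta=0$ and, with $J=1+q\tilde t$,
\[
\fa(U,V)=\iint\big[a^{-1}(J^{-1}U_sV_s+J\,\partial_{\tilde t}U\,\partial_{\tilde t}V)-\omega^2JUV\big]d\tilde t\,ds.
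\]
We define the plasmon profile, the projection on it, and the local wavenumber by
\[
\phi=\Big(1+\frac{n^2q\,\tilde t^{\,2}}{2\mu}\Big)\e^{-\mu\omega\tilde t}\,\zeta\Big(\frac t{T_0}\Big),\qquad
b[U](s)=\int\frac{\phi\,U}{aJ}\,d\tilde t,\qquad
\mathsf n(s)=n\omega+\frac{\eta^2-1}{2\eta}\,q(s).
\]
The curvature term in $\mathsf n$ is the one in the expansion of~\cite{CM}.
Set
\[
\Lc=-\partial_s^2-\mathsf n^2,\qquad r(s)=\e^{-cd(s)}+R^{-2},\qquad
\Nc_U(s)^2=\int_{|t|<T_0}\e^{-c|t|}(|U|^2+|\nabla U|^2)\,dt.
\]
For $d\ge1$ and $c$ small we have $|b[U]|+|b[U]'|\le C\Nc_U$ and $b[\phi]=M+O(\e^{-cd}+R^{-1})$.
Also $\norm{\Nc_U}_{\Lr^2}\le C\norm U_X$.

\begin{lemma}\label{lem:ode}
For $\vp\in\Hr^1$ with compact support in $\{d\ge1\}$ and $U\in\Hr^1_{\rm loc}$,
\[
\Big|\fa(\vp\phi,U)-\int\big(\vp'\,b[U]'-\mathsf n^2\vp\,b[U]\big)ds\Big|\le C\int r\,(|\vp|+|\vp'|)\,\Nc_U\,ds.
\]
\end{lemma}

\begin{proof}
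We claim that, for $t\ne0$,
\[
\partial_{\tilde t}(J\partial_{\tilde t}\phi)-\mathsf n^2J^{-1}\phi+a\omega^2J\phi=O(r\,\e^{-c|t|}).
\]
The terms containing a derivative of the cutoff have this size.
For the others, put $P=n^2\tilde t^{\,2}/(2\mu)$ and note that $\mathsf n^2=n^2\omega^2+\eta q/n+O(R^{-2})$.
Up to $O(R^{-2})$ times a polynomial in $|t|$, the factor of $J\e^{-\mu\omega\tilde t}$ is
\[
\omega^2(\mu^2-n^2+a)+q\,(P''-2\mu P'-\mu+2n^2\tilde t-\eta/n),
\]
which vanishes by~\eqref{eq:mu}.
By~\eqref{eq:mu} again, $a^{-1}\partial_{\tilde t}\phi$ is continuous at $t=0$.
Since $q'=O(R^{-2})$, the derivatives $\phi_s$ and $(\phi/J)_s$ are also $O(r\,\e^{-c|t|})$.
An integration by parts in $t$ gives the result.
\end{proof}

For an end $e$, we set
\[
\vp_e^\pm(s)=\exp\Big(\pm\im\int_0^s\mathsf n\Big),\qquad \Psi_e^\pm=\chi(d)\vp_e^\pm\phi,\qquad G_e^\pm(V)=\fa(\Psi_e^\pm,\zeta_eV).
\]
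Here $\zeta_e(s)+\zeta_{\bar e}(s)=1$ is a partition of unity with bounded derivatives, and $\zeta_e=1$ on the third of the side nearest to $e$.
For a wedge, $\zeta_e=1$.
Since $\Lc\vp_e^\pm=O(R^{-2})$, Lemma~\ref{lem:ode} gives
\begin{equation}\label{eq:G}
|G_e^\pm(V)|\le C\int r\,\Nc_V\,ds\le C\norm V_X.
\end{equation}
For finite $R$ we have $\Psi_e^+=\e^{\im\Theta_e(k)}\Psi_{\bar e}^-$, and therefore
\begin{equation}\label{eq:APsi}
\Ac\sum_ea_e\Psi_e^+=\sum_e\big(a_eG_e^++(\Pb(k)\ab)_eG_e^-\big).
\end{equation}

\subsection{An estimate away from the corners}

Let $B_\rho$ be the union of the disks of radius $6\rho$ centered at the vertices.
The next lemma says that, away from the corners, a function is controlled by its plasmonic component.

\begin{lemma}\label{lem:ell}
There are $C_1,\rho_0$ such that, for $\rho\ge\rho_0$, $R_\rho\le R\le\infty$ and $W\in X$ with $\Ac W\in X^*$,
\[
\norm W_X\le C_1\norm{b[W]}_{\Lr^2(d>\rho)}+C_\rho\big(\norm{\Ac W}_{X^*}+\norm W_{\Lr^2(B_\rho)}\big).
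\]
For finite $R$, the operator $\Ac$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
Let $\fa_0$, $\phi_0=\e^{-\mu\tilde t}$ and $b_0$ be the objects of a straight interface, with $q=0$, $\omega=1$ and no cutoff.
Define
\[
E_\xi(t)=\begin{cases}\e^{-\lambda t\sqrt{\xi^2-1}},&t>0,\\ \e^{t\sqrt{\xi^2+\eta^2}},&t<0,\end{cases}
\qquad
\mathfrak p(\xi)=\sqrt{\xi^2-1}-\eta^{-2}\sqrt{\xi^2+\eta^2},
\]
where $\sqrt{\xi^2-1}=-\im\sqrt{1-\xi^2}$ for $|\xi|<1$.
The only real zeros of $\mathfrak p$ are $\pm n$.
They are simple, $E_{\pm n}=\phi_0$, and $|\mathfrak p|\simeq|\xi|$ at infinity.
Fix $\zeta_1\in C_c^\infty(\{|\xi|>1\})$ equal to $1$ near $\pm n$.
Given $\psi\in\Hr^{-1/2}(\Rb)$ of norm one, we define $V$ and $\vp$ by their Fourier transforms in $s$:
\[
\hat V=\hat\psi\,\frac{E_\xi-\zeta_1\phi_0}{\mathfrak p},\qquad \hat\vp=\hat\psi\,\frac{\zeta_1\,(\xi^2-n^2)}{\mathfrak p}.
\]
Both quotients are regular at $\pm n$.
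For every $V'\in\Hr^1$ supported in a set where $t$ is bounded,
\begin{equation}\label{eq:dual}
\fa_0(V,V')=\langle\psi,V'|_{t=0}\rangle-\int\vp\,b_0[V']\,ds.
\end{equation}
Since $\Re(\lambda\sqrt{\xi^2-1})\ge c|\xi^2-1|^{1/2}$, we have $|E_\xi|\le1$ and $|t\,\partial_tE_\xi|\le C$.
Plancherel's theorem gives, for $T\ge2$,
\[
\norm\vp_{\Lr^2}\le C,\qquad \norm V_{\Hr^1(|t|<T)}\le CT^{1/2},\qquad \norm{V_t}_{\Lr^2(T/2<|t|<T)}\le CT^{-1/2}.
\]

On a given side, we take $V'=\chi(d/\rho)\zeta(t/T)W$ in~\eqref{eq:dual}, with $\rho$ and $R$ large compared with $T$.
We move the cutoffs from $W$ to $V$, and replace $\fa_0,b_0$ by $\fa,b$.
The commutator with $\zeta(t/T)$ is at most
\[
CT^{-1}\int_{T/2<|t|<T}\big(|V_t||W|+|V||W_t|\big)\le CT^{-1/2}\norm W_X.
\]
The commutator with $\chi(d/\rho)$ is at most $C_T\rho^{-1}\norm W_X$, and the change of form costs $C_TR^{-1}\norm W_X$.
On $\{d>\rho\}$ we also have $|b_0[\zeta(t/T)W]-b[W]|\le C(\e^{-cT}+R^{-1})\Nc_W$.
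Let $g=W|_{\Gamma_R}$.
Taking the supremum over $\psi$, we find
\[
\norm{\chi(d/\rho)g}_{1/2}\le C\norm{b[W]}_{\Lr^2(d>\rho)}+C_T\norm{\Ac W}_{X^*}+\Big(\frac C{T^{1/2}}+\frac{C_T}\rho+\frac{C_T}R\Big)\norm W_X.
\]
By Lemma~\ref{lem:garding}, $\norm{(1-\chi(d/\rho))g}_{1/2}\le C_\rho(\norm{\Ac W}_{X^*}+\norm W_{\Lr^2(B_\rho)})$.
We insert both bounds in~\eqref{eq:trace}, and absorb the multiple of $\norm W_X$ by choosing first $T$, then $\rho_0$ and $R$, large.

For finite $R$, the maps $W\mapsto b[W]$ and $W\mapsto W|_{B_\rho}$ are compact into $\Lr^2$.
So $\Ac$ has closed range and a finite-dimensional kernel, and its index is zero by symmetry.
\end{proof}

\section{Scattering of a plasmon by a corner}\label{sec:corner}

\begin{definition}\label{def:wedge}
A \emph{wedge solution} with amplitudes $\ab^\pm\in\Cb^2$ is a function
\[
U=\Psi+W,\qquad \Psi=\sum_{e=1,2}(a_e^+\Psi_e^++a_e^-\Psi_e^-),\qquad W\in X,
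\]
such that $\fa(U,V)=0$ for all compactly supported $V\in\Hr^1$.
\end{definition}

The definition does not depend on the cutoffs, and we shall see that the amplitudes do not depend on $\theta$.
We use the following theorem of Bonnet-Ben Dhia, Fliss, Hazard and Tonnoir~\cite{BFHT}:
\emph{a square-integrable solution of $\Delta v+v=0$ in an open sector of aperture greater than $\pi$ vanishes identically.}

\subsection{Corners always radiate}

\begin{lemma}\label{lem:radiate}
If $\alpha<\pi$, every nonzero wedge solution satisfies $|\ab^+|<|\ab^-|$.
If $\alpha=\pi$, then $\ab^+=(a_2^-,a_1^-)$, and a solution with $\ab^-=0$ vanishes.
\end{lemma}

\begin{proof}
Let $\alpha<\pi$, and let $U$ be a solution with $|\ab^+|\ge|\ab^-|$ and trace $g$.
We show that $U=0$ by letting the scaling angle tend to zero.
Constants may depend on $U$, and a subscript indicates the value of $\lambda$.

\smallskip\emph{Step 1: changing $\lambda$.}
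Let $|\lambda-1|<2\theta$ and $\Im\lambda>0$.
By Lemma~\ref{lem:dir} there is a unique $U_\lambda=\Psi_\lambda+W_\lambda$, with $W_\lambda\in X$, that equals $U$ in the wedge and solves the deformed equation outside.
The integrand of $\lambda^{-1}\fa^+_\lambda$ is
\begin{equation}\label{eq:wedgeform}
U_sV_s-UV+\lambda^{-2}U_tV_t\ \text{ on the strips},\qquad \lambda^{-1}\nabla U\cdot\nabla V-\lambda UV\ \text{ on }\Sigma.
\end{equation}
Its part that depends on $\lambda$ is bounded on $X\times X$.
A Neumann series thus shows that $W_\lambda$ is holomorphic in $\lambda$.
For compactly supported $V$, the number $\fa_\lambda^+(U_\lambda,V)$ depends only on the trace of $V$.
A real dilation of $t$ shows that it is unchanged when $\lambda$ is multiplied by a real number close to $1$.
Being holomorphic, it is constant.
Hence $U_\lambda$ is a wedge solution for every $\lambda$, with the same amplitudes.

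\smallskip\emph{Step 2: energy balance.}
Let $\lambda=\e^{\im\vartheta}$ with $0<\vartheta\le\theta$.
The function $\Psi_\lambda$ is an exact solution apart from its cutoffs.
So $\fa_\lambda(\Psi_\lambda,V)=\int f_\lambda V$, where $|f_\lambda|+|\partial_\lambda f_\lambda|\le C\e^{-c|x|}$, also at $\lambda=1$.
We test $\Ac_\lambda W_\lambda=-f_\lambda$ with $\lambda^{-1}\overline{W_\lambda}$, cut off at $t=T$ in the exterior.
We take imaginary parts, use~\eqref{eq:wedgeform}, and let $T\to\infty$.
The interior form is real and does not depend on $\vartheta$, so it contributes $O(\vartheta)$.
We obtain
\begin{equation}\label{eq:balance}
\sin\vartheta\ \Dc(W_\lambda)\le\Im\int f_\lambda\overline{W_\lambda}+C\vartheta(1+\norm{W_\lambda}_X).
\end{equation}

Let $\Psi^*_\lambda$ and $f_\lambda^*$ be built in the same way from the amplitudes $\overline{a_e^\mp}$ in place of $a_e^\pm$.
Then $\Psi_1^*=\overline{\Psi_1}$ and $f_1^*=\overline{f_1}$.
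The symmetry of $\fa_\lambda$ gives $\int f_\lambda^*W_\lambda=-\int f_\lambda\Psi_\lambda^*$.
Indeed, a cutoff $\zeta(s/T)$ produces an error $O(T^{-1/2}\norm{\Nc_{W_\lambda}}_{\Lr^2})$, which tends to zero.
Therefore
\[
\Im\int f_\lambda\overline{W_\lambda}=\Im\int f_1\overline{\Psi_1}+O\big(\vartheta(1+\norm{W_\lambda}_X)\big).
\]
The form $\fa_1$ is real, so only the derivative of the cutoff contributes in
\[
\Im\int f_1\overline{\Psi_1}=\lim_{T\to\infty}\Im\fa_1\big(\Psi_1,\zeta(s/T)\overline{\Psi_1}\big)=nM\big(|\ab^-|^2-|\ab^+|^2\big)\le0.
\]
Thus~\eqref{eq:balance} yields $\Dc(W_\lambda)\le C(1+\norm{W_\lambda}_X)$, uniformly in $\vartheta$.
We now apply~\eqref{eq:hardy} to $W_\lambda$ minus a fixed extension of its trace.
It shows that $W_\lambda$ stays bounded in $X$ as $\vartheta\to0$.

\smallskip\emph{Step 3: the undeformed solution.}
Let $W_1\in X$ be a weak limit.
Then $u=\Psi_1+W_1$ solves $\Delta u+u=0$ outside the wedge, with trace $g$.
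Let $\nu_1,\nu_2$ be the normals to the faces.
Choose a closed sector $\Sigma'\supset\Sigma$ of aperture greater than $\pi$, symmetric about the bisector, that meets the wedge only at the vertex.
The function $\Psi_1$ and its gradient decay exponentially in $\Sigma'$.
By the definition of $X$, we have $u\in\Hr^1(\Sigma)$, and $\partial_{\nu_e}u$ is square integrable on the part of $\Sigma'$ above the face $e$.

The functions $\partial_{\nu_e}u$ solve the Helmholtz equation.
By interior estimates, $v=\partial_{\nu_1}\partial_{\nu_2}u$ is square integrable on a translate of $\Sigma'$ far along the bisector.
By~\cite{BFHT} and analyticity, $v=0$ in the exterior.
The cone $\Sigma$ is spanned by $\nu_1$ and $\nu_2$.
So $\partial_{\nu_2}u\in\Lr^2(\Sigma)$, being constant in the direction $\nu_1$, vanishes in $\Sigma$.
In the same way $u$ vanishes in $\Sigma$, and hence in the whole exterior.
Thus $g=0$.
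As the trace of $W$ is square integrable, $\ab^\pm=0$, and then $W=0$ by~\eqref{eq:trace}.

\smallskip
Now let $\alpha=\pi$.
Testing with $\vp(s)\phi_0(t)$ gives $b_0[U]''+n^2b_0[U]=0$ on $\Rb$.
Since $b_0[W]\in\Lr^2$, a comparison at $\pm\infty$ gives $\ab^+=(a_2^-,a_1^-)$.
If the amplitudes vanish, then $U\in X$, and a Fourier transform in $s$ gives $\hat U=\hat g\,E_\xi$ with $\mathfrak p\,\hat g=0$.
Hence $U=0$.
\end{proof}

\subsection{A uniform estimate}

We now consider, for the cavity or for a wedge, the equation
\begin{equation}\label{eq:W}
\Ac W+\sum_e(a_e^+G_e^++a_e^-G_e^-)=F,\qquad W\in X.
\end{equation}
By a \emph{limiting sequence} we mean either a sequence of cavities $\Omega_R$ with $R\to\infty$ and $|z|\le Y$, or a sequence of wedges whose angles converge in $[\alpha_0,\pi]$.

\begin{lemma}\label{lem:unif}
\begin{enumerate}
\item Suppose that, along a limiting sequence, $\norm W_X+|\ab^+|+|\ab^-|$ is bounded and $\norm F_{X^*}\to0$.
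Then, along a subsequence and at each vertex, the amplitudes converge to those of a wedge solution, and $W$ converges in $\Lr^2_{\rm loc}$ to its component in $X$.
\item For $\rho\ge\rho_0$, $R_\rho\le R\le\infty$, and the constant $C_1$ of Lemma~\ref{lem:ell},
\[
\norm W_X+|\ab^+|\le2C_1\norm{b[W]}_{\Lr^2(d>\rho)}+C_\rho\big(|\ab^-|+\norm F_{X^*}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Translate the vertex to the origin.
On compact sets, the coefficients of $\fa$, the weights and the vector field $\partial_t$ in the norm of $X$, and the functions $\Psi_e^\pm$ with their gradients converge boundedly and almost everywhere to those of the limit wedge.
A subsequence of $W$ converges weakly in $\Hr^1_{\rm loc}$ and strongly in $\Lr^2_{\rm loc}$.
The limit belongs to $X$ by lower semicontinuity, and it solves~\eqref{eq:W} with $F=0$.

(2) Otherwise there is a limiting sequence with $\norm W_X+|\ab^+|=1$, $\norm{b[W]}_{\Lr^2(d>\rho)}\le1/(2C_1)$, $\ab^-\to0$ and $F\to0$.
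By (1) and Lemma~\ref{lem:radiate}, along a subsequence $\ab^+\to0$ and $\norm W_{\Lr^2(B_\rho)}\to0$.
Then $\Ac W\to0$ by~\eqref{eq:G}, and Lemma~\ref{lem:ell} gives $1\le\frac12+o(1)$, a contradiction.
\end{proof}

\section{Reduction to a quantum graph}\label{sec:proofs}

\subsection{Plasmon amplitudes}

Let $R$ be finite.
For $\vp\in\Hr^2$ supported in $\{d\ge1\}$, and for $g\in\Hr^{1/2}(\Gamma_R)$, put
\[
|\vp|_*=R^{-1/2}\norm\vp_{\Lr^2}+\norm{\Lc\vp}_{\Lr^2},\qquad
\norm g_{\Bc}=\inf_{g=g_0+\vp}\big(\norm{g_0}_{1/2}+|\vp|_*\big).
\]
A plasmon of amplitude one has bounded norm in $\Bc$.
Changing $z$ changes these norms only by bounded factors.

On each side we mark the midpoint $s_0$ and the point $s_0+\pi/(2n)$.
Since $\mathsf n=n+O(R^{-1})$ and the sides have length $O(R)$, the fundamental matrix of $\Lc$ and its inverse are bounded.
Variation of constants gives the following fact.
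If $\Lc b=r_0+r_1'$ with $r_0,r_1\in\Lr^1$, then $b$ is continuous.
If moreover $b$ vanishes at the marked points, then
\begin{equation}\label{eq:voc}
|b(s)|\le C\int_{I(s)}(|r_0|+|r_1|),
\end{equation}
where $I(s)$ is the smallest interval containing $s$ and the marked points.

\begin{lemma}\label{lem:amp}
Let $U\in X$ and $\yb\in\Cb^{2N}$ satisfy $\Ac U+\sum_ey_eG_e^+=F$, where $F\in\Hr^{-1/2}(\Gamma_R)$ acts on traces.
Put $\eps=\norm F_{\Bc^*}$.
There is $\ab\in\Cb^{2N}$ such that, for large $R$,
\[
\norm{U|_{\Gamma_R}}_\Bc+|\yb|\le C(|\ab|+\eps).
\]
If $F=0$, then $\ab$ is determined by the equalities $b[U]=M\sum_ea_e\vp_e^+$ at the marked points, and $\norm{U-\sum_ea_e\Psi_e^+}_X\le C|\ab|$.
If $R\to\infty$, $\eps\to0$ and $\ab$ is bounded, then at each vertex the limit points of $(\ab^+,\ab^-)=(\ab+\yb,\Pb(k)\ab)$ are the amplitudes of wedge solutions.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $F=R^{-1/2}f_1+\Lc f_2$ on $\{d>1\}$, with $\norm{f_1}_{\Lr^2},\norm{f_2}_{\Lr^2}\le\eps$.
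We test the equation with $\vp\phi$.
Lemma~\ref{lem:ode} and~\eqref{eq:G} give
\[
\Lc(b[U]-f_2)=R^{-1/2}f_1+r_0+r_1',\qquad |r_0|+|r_1|\le Cr\,(\Nc_U+|\yb|).
\]
On each side, let $\vp_p$ solve $M\Lc\vp_p=R^{-1/2}f_1$ with zero Cauchy data at $s_0$.
Then $|\vp_p|+|\vp_p'|\le C\eps$.
There is a unique $\ab$ such that, with $\vp_*=\vp_p+\sum_ea_e\vp_e^+$, the function $b_*=b[U]-f_2-M\vp_*$ vanishes at the marked points.
Set
\[
W=U-\chi(d)\vp_*\phi,\qquad \Xi=\norm W_X+|\yb|+|\ab|+\eps.
\]
We have $\Nc_U\le C(\Nc_W+|\ab|+\eps)$ and $\Lc\vp_e^+=O(R^{-2})$.
So~\eqref{eq:voc} gives $|b_*|\le C(\e^{-cd}+R^{-1})\Xi$.
Since $b[W]=b_*+f_2+(M-\chi(d)b[\phi])\vp_*$, it follows that
\[
\norm{b[W]}_{\Lr^2(d>\rho)}\le C\eps+C(\e^{-c\rho}+R^{-1/2})\,\Xi.
\]
By~\eqref{eq:APsi}, $W$ solves~\eqref{eq:W} with $\ab^+=\ab+\yb$, $\ab^-=\Pb(k)\ab$, and right-hand side $F-\Ac(\chi(d)\vp_p\phi)$.
By Lemma~\ref{lem:ode}, this right-hand side has norm at most $C\eps$ in $X^*$.
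We apply Lemma~\ref{lem:unif}(2) with $\rho$ large and absorb the multiple of $\Xi$.
This gives $\norm W_X+|\yb|\le C(|\ab|+\eps)$.
We also have $|\chi(d)\vp_*|_*\le C(|\ab|+\eps)$, which proves the estimates.
The last statement follows from Lemma~\ref{lem:unif}(1).
\end{proof}

Let $\mathbf b(U)\in\Cb^{2N}$ be the list of the values of $b[U]$ at the marked points.
We consider the Grushin problem
\begin{equation}\label{eq:grushin}
(U,\yb)\longmapsto\Big(\Ac U+\sum_ey_eG_e^+,\ \mathbf b(U)\Big),\qquad X\times\Cb^{2N}\to X^*\times\Cb^{2N}.
\end{equation}
This operator is holomorphic in $z$.
It has index zero by Lemma~\ref{lem:ell} and is injective by Lemma~\ref{lem:amp}, so it is invertible.
When $F=0$, the vectors $\mathbf b(U)$ and $\ab$ are related by an invertible holomorphic matrix.
Hence for each $\ab$ there is a unique solution with $F=0$, and we write
\[
\yb=\mathbf Q_R(z)\ab.
\]
The matrix $\mathbf Q_R$ is holomorphic and uniformly bounded.
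By the Schur complement formula~\cite{SZ07} and Lemma~\ref{lem:ident}, the resonances $R+z$ with $|z|<Y$ are the zeros of $\det\mathbf Q_R(z)$, with multiplicities.

\subsection{Proof of Theorem~\ref{thm:corner}}

Lemma~\ref{lem:radiate} gives uniqueness.
For existence, take for $\Omega$ a drop of angle $\alpha$, and $z=0$.
Then $\Pb(R)$ is unitary.
We solve~\eqref{eq:grushin} with $F=0$ and $\ab=\Pb(R)^{-1}\ab^-$, and let $R\to\infty$ in Lemma~\ref{lem:amp}.
This gives a wedge solution with the prescribed $\ab^-$.
So $S(\alpha)$ is well defined, and $\norm{S(\alpha)}<1$ by Lemma~\ref{lem:radiate}.
Its form follows from the symmetry about the bisector.

Suppose now that~\eqref{eq:W} holds on a wedge, and that $F$ vanishes on all functions $\vp\phi$.
By Lemma~\ref{lem:ode} and~\eqref{eq:G}, $\Lc b[W]=r_0+r_1'$ with $|r_0|+|r_1|\le C\e^{-cs}(\Nc_W+|\ab^+|+|\ab^-|)$.
Since $b[W]\in\Lr^2$, variation of constants from infinity gives $|b[W](s)|\le C\e^{-cs}(\norm W_X+|\ab^+|+|\ab^-|)$.
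Lemma~\ref{lem:unif}(2) then yields, uniformly in $\alpha\in[\alpha_0,\pi]$,
\begin{equation}\label{eq:wedgeest}
\norm W_X+|\ab^+|\le C\big(|\ab^-|+\norm F_{X^*}\big).
\end{equation}
With Lemma~\ref{lem:unif}(1) and the case $\alpha=\pi$ of Lemma~\ref{lem:radiate}, this proves that $(\mathsf r,\mathsf t)\to(0,1)$ as $\alpha\to\pi$.

To prove analyticity near $\alpha_1<\pi$, we map the wedge of angle $\alpha$ to the wedge of angle $\alpha_1$.
The map preserves $|x|$ and is a rotation on each strip and on each tube.
It is affine in the polar angle on $\Sigma$ and on the remaining interior cone.
The operator becomes $\Ac_{\alpha_1}+\mathcal K(\alpha)$, where the coefficients of $\mathcal K$ are supported in these two cones, are analytic in $\alpha$, and vanish at $\alpha_1$.
Thus $\mathcal K(\alpha)\colon X\to X^*$ is bounded and analytic, its values vanish on all $\vp\phi$, and the $G_e^\pm$ are unchanged.
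By~\eqref{eq:wedgeest} with $\ab^-=0$, the map $F\mapsto(W,\ab^+)$ at the angle $\alpha_1$ is bounded on the subspace of those $F$ that vanish on all $\vp\phi$ and for which a solution exists.
We extend it to a bounded operator $\mathcal S$ on the Hilbert space $X^*$.
For fixed $\ab^-$, the wedge solutions satisfy
\[
(W_\alpha,\ab^+_\alpha)=(W_{\alpha_1},\ab^+_{\alpha_1})-\mathcal S\,\mathcal K(\alpha)W_\alpha,
\]
and a Neumann series shows that they are analytic in $\alpha$.
Finally $\det S(\alpha)\to-1$ as $\alpha\to\pi$, which gives the statement on $\mathcal Z_\eta$.
\qed

\subsection{Proof of Theorem~\ref{thm:res} and Corollary~\ref{cor:weyl}}

The last statement of Lemma~\ref{lem:amp} now reads
\begin{equation}\label{eq:limit}
\yb-(\Sb\Pb(k)-I)\ab\longrightarrow0\qquad\text{if }R\to\infty,\ \eps\to0,\ |\ab|\le1.
\end{equation}
We use the construction above with $Y+1$ in place of $Y$.
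By~\eqref{eq:limit}, $\det\mathbf Q_R(z)-D(R+z)\to0$ uniformly for $|z|\le Y+1$.
By Lemma~\ref{lem:zeros}(1), $|D|$ is bounded below outside the $\delta$-neighborhood of its zeros, and the components of this neighborhood have diameter $O(\delta)$.
The first fact gives (1), and Rouch\'e's theorem on each component gives (2).

A resonant mode has the same trace as an element of the kernel of $\Ac$.
We apply Lemma~\ref{lem:amp} and~\eqref{eq:limit} to this element, with $F=0$ and $\yb=0$.
The trace differs from $\sum_ea_e\vp_e^+$ by $O(|\ab|)$ in $\Lr^2(\Gamma_R)$, which is the stated estimate after undoing the dilation.

Corollary~\ref{cor:weyl} follows from Lemma~\ref{lem:zeros}(2)--(3), since $\delta$ is arbitrary.
\qed

\subsection{Proof of Theorem~\ref{thm:resolvent}}

Let $k=R$, so that $\omega=1$ and $\Pb$ is unitary.
Given $g\in\Hr^{1/2}(\Gamma_R)$, we apply Lemma~\ref{lem:amp} to its deformed extension, with $\yb=0$ and $F=A(1)g$.
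Since $|(I-\Sb\Pb)\ab|\ge(1-\varrho_+)|\ab|$, the limit~\eqref{eq:limit} excludes sequences with $|\ab|=1$ and $\eps\to0$.
So $|\ab|\le C\eps$ for large $R$, and
\begin{equation}\label{eq:Ainv}
\norm g_\Bc\le C\norm{A(1)g}_{\Bc^*}.
\end{equation}
In particular $A(1)$ is invertible, and~\eqref{eq:scat} is uniquely solvable.

Let $\mathcal E(\omega)g$ be the undeformed solution on both sides of $\Gamma_R$ with trace $g$.
We claim that
\begin{equation}\label{eq:E}
\norm{\mathcal E(1)g}_{\Lr^2(R\mathbb D)}\le CR^{1/2}\norm g_\Bc.
\end{equation}
In the interior this follows from coercivity, since $\norm g_{1/2}\le CR^{1/2}\norm g_\Bc$.
In the exterior we first take $\omega_0^2=1+\im/R$, for which Green's formula gives
\[
\norm{\mathcal E(\omega_0)g}^2_{\Lr^2(\Rb^2\setminus\Omega_R)}=-R\,\Im\langle\Lambda^+(\omega_0)g,\bar g\rangle.
\]
For $g=g_0$ the right-hand side is at most $CR\norm{g_0}_{1/2}^2$, by Lemmas~\ref{lem:dir} and~\ref{lem:ident}.

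Now let $g=\vp$ with $|\vp|_*=1$.
Then $\norm\vp_{\Hr^1}\le CR^{1/2}$, and integrating from the nearest endpoint gives $|\vp|+|\vp'|\le Cd^{1/2}$.
By Lemma~\ref{lem:ode}, $\Ac(\vp\phi)$ and $\Ac(\bar\vp\phi)$ are bounded in $X^*$.
By Lemma~\ref{lem:dir}, the deformed exterior solution is therefore $\vp\phi+V$ with $V\in X_0$ bounded, and
\[
\langle\Lambda^+(\omega_0)\vp,\bar\vp\rangle=\fa^+(\vp\phi,\bar\vp\phi)+O(1)
=\frac\eta{2n}\int\Big(|\vp'|^2+\Big(\frac{n^2}{\eta^2}-1\Big)|\vp|^2\Big)ds+O(1).
\]
In the second equality we replaced $\fa^+$ and $\phi$ by their straight versions, at a cost $C\int(R^{-1}+\e^{-cd})(|\vp|^2+|\vp'|^2)\le C$.
The main term is real.
Hence $\norm{\mathcal E(\omega_0)g}_{\Lr^2}\le CR^{1/2}\norm g_\Bc$ for every $g$.

To return to $\omega=1$, we use the estimate of Chandler-Wilde and Monk~\cite{CWM}:
\emph{outside a star-shaped obstacle, the outgoing Dirichlet resolvent, cut off on both sides to a fixed disk, has $\Lr^2$ norm at most $C/k$ for $k\ge1$.}
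After dilation this norm is at most $CR$.
Let $\chi_1\in C_c^\infty(\Rb^2)$ equal $1$ on $\mathbb D$, and put $u_0=\chi_1(x/R)\mathcal E(\omega_0)g$.
By interior estimates, $(\Delta+1)u_0$ has exterior $\Lr^2$ norm at most $CR^{-1}\norm{\mathcal E(\omega_0)g}_{\Lr^2}$.
The difference $\mathcal E(1)g-u_0$ is the outgoing Dirichlet solution with this source, so~\eqref{eq:E} follows.

Finally, let $u$ solve the dilated problem~\eqref{eq:scat} with data $f$ and $h$.
Write $u=u_D+\mathcal E(1)g$, where $u_D$ solves the Dirichlet problems with source $f$.
Then $\norm{u_D}_{\Lr^2(R\mathbb D)}\le CR\norm f_{\Lr^2}$, and Green's identity gives
\[
\langle A(1)g,g'\rangle=\int f\,\mathcal E(1)g'-\int_{\Gamma_R}hg'.
\]
By~\eqref{eq:E}, $\norm{A(1)g}_{\Bc^*}\le CR^{1/2}(\norm f_{\Lr^2}+\norm h_{\Lr^2})$.
With~\eqref{eq:Ainv} and~\eqref{eq:E} we conclude that $\norm u_{\Lr^2(R\mathbb D)}\le CR(\norm f_{\Lr^2}+\norm h_{\Lr^2})$.
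This is the stated estimate in the dilated variables.
\qed

\section{Conclusion}\label{sec:conclusion}

The plasmonic resonances of a convex cavity with corners are asymptotically those of a dissipative quantum graph.
The sides enter only through their lengths and total curvatures, and the corners through the matrices $S(\alpha_j)$.
The widths of the resonances are bounded below, so the scattering instabilities of smooth cavities disappear as soon as there is one corner.

Several questions remain.
We do not know whether $\mathcal Z_\eta$ is empty; this affects only the second half of Corollary~\ref{cor:weyl}.
Our compactness argument gives no rate for the distance between the resonances and the zeros of $D$.
When~\eqref{eq:noncrit} fails, a corner also absorbs energy through the black-hole waves of~\cite{BCCC}, and the functional setting has to be changed.
We have not treated variable coefficients, non-convex cavities or three-dimensional edges.

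\appendix

\section{A local estimate near a vertex}

This is the only place where~\eqref{eq:noncrit} is used.
The argument is the $\mathtt T$-coercivity method of~\cite{BCC}.

\begin{lemma}\label{lem:garding}
Let $\theta$ be small enough.
For $\rho\ge1$, $R_\rho\le R\le\infty$ and every vertex $v$,
\[
\norm W_{\Hr^1(B(v,3\rho))}\le C_\rho\big(\norm{\Ac W}_{X^*}+\norm W_{\Lr^2(B(v,6\rho))}\big).
\]
\end{lemma}

\begin{proof}
Consider first the wedge $\{0<\arg x<\alpha\}$.
For $x$ in the wedge, let $\mathtt RW(x)$ be the value of $W$ at the point with the same modulus and with argument $2\pi-\frac{2\pi-\alpha}\alpha\arg x$.
Then $\mathtt RW=W$ on the faces, and
\[
\int_{\Omega_\infty}|\nabla\mathtt RW|^2\le\frac{2\pi-\alpha}\alpha\int_{\Rb^2\setminus\Omega_\infty}|\nabla W|^2.
\]
Put $\mathtt TW=W$ outside the wedge and $\mathtt TW=2\mathtt RW-W$ inside.
Since $(2\pi-\alpha)/\alpha\le(2\pi-\alpha_0)/\alpha_0<\eta^2$, Young's inequality gives
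\[
\Re\int a^{-1}\nabla W\cdot\nabla\overline{\mathtt TW}\ge c\norm{\nabla W}^2_{\Lr^2}.
\]
This inequality survives uniformly small perturbations of the coefficients.
The deformation is such a perturbation.
So is the straightening of a curved corner, by a diffeomorphism whose differential is $I+O(\rho/R)$ on $B(v,6\rho)$.
The operator $\mathtt T$ is bounded on $\Lr^2$ and on $\Hr^1$, and it commutes with radial functions.
Testing the equation with $\chi_2^2\,\overline{\mathtt TW}$, for a radial cutoff $\chi_2$, gives the estimate as in Caccioppoli's inequality.
\end{proof}

\section{Zeros of the secular determinant}

\begin{lemma}\label{lem:zeros}
\begin{enumerate}
\item In any horizontal strip, the number of zeros of $D$ in a unit disk is bounded, and $|D|\ge c_\delta>0$ outside the $\delta$-neighborhood of the zeros.
\item The zeros satisfy $\Im k\le\log\varrho_+/(nL_+)$ and, if $\det\Sb\ne0$, also $\Im k\ge\log\varrho_-/(nL_-)$.
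\item If $\det\Sb\ne0$, there are $nLK/\pi+O(1)$ zeros with $0<\Re k\le K$, and their imaginary parts sum to $\frac K{2\pi}\log|\det\Sb|+o(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The real translates of $D$ belong to a compact family of entire functions, parametrized by the phases of the entries of $\Pb$.
Every member tends to $1$ as $\Im k\to+\infty$, so none vanishes identically.
Both claims follow from Hurwitz's theorem.

(2) At a zero, $1$ is an eigenvalue of $\Sb\Pb(k)$.
The singular values of $\Pb(k)$ are the numbers $\e^{-nL_e\Im k}$, and the bounds follow.

(3) Uniformly in $\Re k$, we have $D\to1$ as $\Im k\to+\infty$, and $D/\det(\Sb\Pb(k))\to1$ as $\Im k\to-\infty$.
Moreover, $\det(\Sb\Pb(k))$ equals $\e^{2\im nLk}$ times a constant of modulus $|\det\Sb|$.
We apply the argument principle on the rectangle $0<\Re k<K$, $|\Im k|<Y$, with $Y$ large.
By (1), after a bounded shift of the vertical sides, the variation of $\arg D$ along them is $O(1)$.
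This gives the count.
Littlewood's lemma~\cite{Tit} on the same rectangle gives
\[
2\pi\sum_{D(k)=0}(\Im k+Y)=\int_0^K\big(\log|D(x-\im Y)|-\log|D(x+\im Y)|\big)dx+O(1).
\]
The integrand equals $\log|\det\Sb|+2nLY$, up to an error that tends to zero uniformly as $Y\to\infty$.
We subtract the count multiplied by $2\pi Y$, and let $K\to\infty$ and then $Y\to\infty$.
\end{proof}

\end{document}
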